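\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\PW}{\mathscr{PW}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Width}{Width}

\begin{document}

\title[The first Neumann eigenvalue and the optimal width term]{The first Neumann eigenvalue and the optimal width term in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a convex domain in $\R^n$ of diameter $1$ and width $\ep$, we show that the first Neumann eigenvalue is at least $\pi^2+\frac{2\pi^2}{n(n+1)}\cdot\frac{\ep^2}{1+C\ep^2}$, where $C$ is independent of the dimension. The coefficient $\frac{2\pi^2}{n(n+1)}$ is optimal for every $n\ge2$. In the plane the correction $C\ep^2$ is necessary, and the best constant in the Hang--Wang inequality is attained.
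\\[3mm]
Mathematics Subject Classification: 35P15, 35J25, 52A40.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Payne and Weinberger \cite{PW} (see also \cite{Beb}), a convex domain $\Omega\subseteq\R^n$ of diameter $1$ has first nonzero Neumann eigenvalue $\mu_1(\Omega)\ge\pi^2$. Zhong and Yang \cite{ZY} proved the same bound on manifolds of non-negative Ricci curvature. Hang and Wang \cite{HW} settled the case of equality. They conjectured that for planar domains the excess $\mu_1(\Omega)-\pi^2$ controls the square of the width.

This conjecture has two proofs. Wang and Xu \cite[Theorem 1.2]{WX} obtained $\mu_1(\Omega)\ge\pi^2+c\Width(\Omega)^2$ for planar domains of small width. Amato, Bucur and Fragal\`a \cite{ABF1} obtained $\mu_1(\Omega)\ge\pi^2+c(n)a_2^2$ in every dimension, where $a_2$ is the second largest John semi-axis. In \cite{ABF2} they extended this to the $p$-Laplacian, tracked a non-optimal constant, and raised the question of the optimal constant and the optimal shapes. These results give the right power of the width. Here we find its coefficient.

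\begin{definition}
A convex domain is a nonempty bounded open convex set. Let $\mathscr P_v$ be the orthogonal projection onto $v^\perp$. As in \cite{WX}, the width and the projective width of a convex domain $\Omega\subseteq\R^n$ are
\[
\Width(\Omega)=\inf_{|v|=1}\sup_{t\in\R}\diam\big(\Omega\cap\{X\cdot v=t\}\big),\qquad
\PW(\Omega)=\min_{|v|=1}\diam(\mathscr P_v\Omega).
\]
\end{definition}

Clearly $\Width\le\PW$. In the plane both equal the usual minimal width (see \cite[Lemma 8.1]{WX}). Throughout, a \emph{universal} constant depends neither on the domain nor on the dimension. Our main theorem is as follows.

\begin{theorem}\label{main}
There is a universal constant $C_0$ such that for every $n\ge2$ and every convex domain $\Omega\subseteq\R^n$ with $\diam(\Omega)=1$ and $\PW(\Omega)=\ep$,
\begin{equation}\label{eq main}
\mu_1(\Omega)\ge\pi^2+\frac{2\pi^2}{n(n+1)}\cdot\frac{\ep^2}{1+C_0\ep^2}.
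\end{equation}
Conversely, for every $n\ge2$ and $\ep\in(0,\frac12]$ there is a convex domain $\Omega\subseteq\R^n$ of diameter $1$ with $\Width(\Omega)=\PW(\Omega)=\ep$ and
\begin{equation}\label{eq upper}
\mu_1(\Omega)\le\pi^2+\frac{2\pi^2}{n(n+1)}\ep^2+C_0\ep^4.
\end{equation}
\end{theorem}

\begin{remark}
The width need not be small in \eqref{eq main}. The right side increases with $\ep$, so $\PW(\Omega)$ may be replaced by the smaller numbers $\Width(\Omega)$ or $2a_2$. In particular, the best constant $c(n)$ in $\mu_1\ge\pi^2+c(n)\Width^2$ has exactly the order $n^{-2}$.

If $f>0$ and $f^{1/k}$ is concave for some integer $k\ge1$, then \eqref{eq main} holds for the eigenvalue with weight $f$, with $n+k$ in place of $n$. To see this, apply the theorem to $\{(X,z)\in\Omega\times\R^k:|z|<tf(X)^{1/k}\}$ and let $t\to0$.
\end{remark}

In the plane the denominator in \eqref{eq main} cannot be replaced by $1+o(\ep^2)$.

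\begin{theorem}\label{plane}
There are planar convex domains of diameter $1$ and arbitrarily small width $\ep$ with $\mu_1\le\pi^2+\frac{\pi^2}3\ep^2-2\ep^4$. The infimum
\[
c_*=\inf\Big\{\frac{\mu_1(\Omega)-\pi^2}{\Width(\Omega)^2}:\ \Omega\subseteq\R^2\text{ a convex domain},\ \diam(\Omega)=1\Big\}
\]
lies in $(0,\frac{\pi^2}3)$ and is attained.
\end{theorem}

\begin{remark}
In \cite{WX} the diameter is $2$, and the inequality reads $\mu_1\ge\frac{\pi^2}4+C_2\Width^2$ for $\Width<C_1$. By Theorems \ref{main} and \ref{plane}, it holds for some $C_1>0$ if and only if $C_2<\frac{\pi^2}{48}$. We do not determine the value of $c_*$. The proof of \eqref{eq main} is effective, but we have not computed $C_0$.
\end{remark}

The coefficient in \eqref{eq main} comes from a transport problem on the cross-section.

\begin{definition}
The transport diameter of a convex domain $K\subseteq\R^{n-1}$ is
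\[
\T(K)=\sup\big(\E|Y-Y'|^2\big)^{1/2},
\]
where the supremum is over all pairs of random points $Y,Y'$, each uniformly distributed in $K$.
\end{definition}

\begin{theorem}\label{section}
Let $\Omega\subseteq\R^n$ be a convex domain with $\diam(\Omega)=1$ and $\PW(\Omega)=\ep$. Let $K$ be its section through the barycenter, orthogonal to an eigenvector for the largest eigenvalue of the covariance matrix of $\Omega$. Let $R$ be the radius of a ball in $\R^{n-1}$ of volume $|\Omega|$. Then, with $C_0$ universal,
\[
\mu_1(\Omega)\ge\pi^2+\pi^2(1-C_0\ep^2)\max\Big\{\T(K)^2,\ \frac{4(n-1)}{n+1}R^2\Big\}.
\]
\end{theorem}

As $\ep\to0$, the first bound is sharp for every centrally symmetric shape of $K$, and the second is sharp when $K$ is a ball (Section \ref{sec ex}).

Like \cite{WX}, we follow Jerison \cite{Jer} and Choi--Jerison--Kim \cite{CJK} in comparing $\mu_1(\Omega)$ with an ODE determined by the volumes of the slices. Hu \cite{Hu} proved such a comparison with error $C(n)\ep^2$, which is the size of the term we have to compute. Li, Sun and Wang \cite{LSW} proved $\mu_1\ge\pi^2/L^2$ for elongated planar convex domains, where $L$ is the longer side of a minimum-area enclosing rectangle. Their bound gives no excess on a thin central strip of a disk, which is our extremal shape at leading order.

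In Section \ref{sec field} we move the slices by a gradient vector field, and bound its size by the derivatives of the slice volume with dimension-free constants. Fields of this kind appear in the local proofs of the Pr\'ekopa and Brunn--Minkowski inequalities \cite{BBN,KM}.

Section \ref{sec T} contains the two geometric estimates behind the optimal coefficient. The transport diameter of a slice is bounded below by the width. It is bounded above by the volume missing at the two ends of $\Omega$. The upper bound uses an Alexandrov--Bakelman--Pucci covering argument, as in Cabr\'e's proof of the isoperimetric inequality \cite{Cab}.

In Sections \ref{sec axis} and \ref{sec comp} we slice along the principal axis of inertia and compare the PDE with the ODE. With this axis the error turns out to be only $C\ep^2$ \emph{times the excess}. In the plane, the flux computation of Section \ref{sec comp} is essentially that of \cite[Section 3]{LSW}. In Section \ref{sec ode} we bound the missing volume by the eigenvalue of the ODE, with the sharp factor.

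In Section \ref{sec proof} the bisection of \cite{PW} reduces general domains to thin ones. The examples are in Section \ref{sec ex}.

We write $C$ for positive universal constants, which may change from line to line. Besides the Payne--Weinberger, Brunn--Minkowski and isodiametric inequalities, we use the following known facts.
\begin{enumerate}
\item[(F1)] If $X$ is uniform in a convex domain $\Omega$, then $\mu_1(\Omega)\,\E|X-\E X|^2\ge C^{-1}$. This is \cite[Theorem 5.1]{KLS} combined with Cheeger's inequality.
\item[(F2)] A log-concave probability density $h$ on $\R$ with mean $\bar x$ and variance $\sigma^2$ satisfies $\sup h\le1/\sigma$ \cite[Lemma 5.5]{LV} and $\sup h\le e\,h(\bar x)$ \cite{Fra}.
\item[(F3)] $\mu_1$ is continuous when convex domains converge to a convex domain in the Hausdorff distance \cite[Section 2.3]{Hen}. Every convex domain is a limit of smooth convex subdomains.
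\item[(F4)] Between two convex domains of equal volume there is a smooth volume-preserving map $\nabla\varphi$, with $\varphi$ convex \cite{Bre,Caf}. This is needed only for the bound involving $R$.
\end{enumerate}

\part{The geometry of the slices}

In Parts 1 and 2, $\Omega$ is a convex domain with smooth boundary and diameter $1$. We put $m=n-1$ and $c_n=\frac2{n(n+1)}$. We use orthonormal coordinates $(x,y)\in\R\times\R^m$ in which $x$ ranges over $(0,d)$ on $\Omega$. Let $r$ be the diameter of the projection of $\Omega$ to $\R^m$. Then $1-r^2\le d^2\le1$, and $2R\le r$ by the isodiametric inequality. For $x\in(0,d)$ set
\begin{gather*}
\|x\|=\min\{x,d-x\},\qquad \Omega_x=\{y:(x,y)\in\Omega\},\qquad \bar f(x)=\fint_{\Omega_x}f(x,y)\,dy,\\
h(x)=\frac{|\Omega_x|}{|\Omega|}=e^{-\psi(x)},\qquad q=\frac14(\psi')^2+\frac12\psi''.
\end{gather*}
Since $h^{1/m}$ is concave, we have $\psi''\ge0$ and $|\psi'|\le m/\|x\|$. The function $q\ge0$ is the potential produced by the Liouville transform in \cite{PW}.

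\section{The velocity field}\label{sec field}

Let $N=(N_1,N')$ be the outer unit normal of $\Omega$. By convexity $N'\ne0$ for $0<x<d$. So the slices form a smooth family of smooth convex domains, with outer normal $\nu=N'/|N'|$ and normal speed $-N_1/|N'|$. The integral of this speed over $\partial\Omega_x$ is $-\psi'(x)|\Omega_x|$. Hence the problem
\[
\Delta_y\phi=-\psi'(x)\ \text{ in }\Omega_x,\qquad \partial_\nu\phi=-N_1/|N'|\ \text{ on }\partial\Omega_x,\qquad\bar\phi=0
\]
has a unique solution. By elliptic regularity with a parameter, $\phi$ is smooth on $\overline\Omega\cap\{0<x<d\}$. We define
\[
V=\nabla_y\phi,\qquad Z=\partial_x+V\cdot\nabla_y,\qquad \omega(x)^2=\overline{|V|^2}(x),\qquad p(x)=\fint_{\Omega_x}y\,dy.
\]

\begin{lemma}\label{lem basic}
Let $x\in(0,d)$.
\begin{enumerate}
\item[(a)] If $y\in\partial\Omega_x$ and $(s,z)\in\overline\Omega$, then $\big(y+(s-x)V(x,y)-z\big)\cdot\nu\ge0$. The inequality is strict if $(s,z)\in\Omega$.
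\item[(b)] For smooth $f$ we have $(\bar f)'=\overline{Zf}$.
\item[(c)] For $x<s<d$ we have $|p(s)-p(x)|\le\int_x^s\omega$ and $|\T(\Omega_s)-\T(\Omega_x)|\le2\int_x^s\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal $N$ is a positive multiple of $(-V\cdot\nu,\nu)$. So (a) is the supporting hyperplane inequality, and $Z$ is tangent to $\partial\Omega$. The flow of $Z$ therefore gives diffeomorphisms $\Phi:\Omega_x\to\Omega_s$. They preserve the uniform probability measures, because $\Div_yV$ is constant on each slice. This gives (b). For $Y$ uniform in $\Omega_x$, Minkowski's inequality gives $\|\Phi(Y)-Y\|_{L^2}\le\int_x^s\omega$, and (c) follows.
\end{proof}

\begin{lemma}\label{lem bochner}
We have $\omega^2\le|p'|^2+\frac{r^2}{\pi^2}\psi''$ and $|p''|\le r\psi''$.
\end{lemma}

\begin{proof}
\textbf{Step (1)}. Let $\Gamma=ZV$, so that $\nabla_ZZ=(0,\Gamma)$. By Lemma \ref{lem basic}(b), $p'=\bar V$ and $p''=\bar\Gamma$. On $\partial\Omega$, convexity gives $\nabla_ZZ\cdot N=-Z\cdot\nabla_ZN\le0$. Thus $\Gamma\cdot\nu\le0$. Since $\nabla_yV$ is symmetric,
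\[
\Div_y\Gamma=Z(\Div_yV)+|\nabla_yV|^2=-\psi''+|\nabla_yV|^2.
\]
Fix $x$, and define a non-negative measure on $\overline{\Omega_x}$ by
\[
\varsigma=|\Omega_x|^{-1}\big(|\nabla_yV|^2dy-\Gamma\cdot\nu\,d\mathcal H^{m-1}|_{\partial\Omega_x}\big).
\]
For an affine function $l(y)$, the divergence theorem applied to $l\,\Gamma$ gives
\begin{equation}\label{eq affine}
p''\cdot\nabla l=\psi''\,l(p)-\int l\,d\varsigma.
\end{equation}

\textbf{Step (2)}. Taking $l=1$ shows that $\varsigma$ has total mass $\psi''$. In particular $\overline{|\nabla_yV|^2}\le\psi''$. The Payne--Weinberger inequality on $\Omega_x$, applied to each component of $V$, gives $\overline{|V-p'|^2}\le r^2\psi''/\pi^2$. This is the first claim. For the second, take $l(y)=\xi\cdot(y-p)$ with $|\xi|=1$ in \eqref{eq affine}, and note that $|l|\le r$ on $\overline{\Omega_x}$.
\end{proof}

\section{The estimates of the transport diameter}\label{sec T}

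In this section $x\in(0,d)$ is fixed, $Y$ is uniform in $\Omega_x$, and $V=V(x,\cdot)$.

\begin{lemma}\label{lem width}
We have $\sqrt{c_n}\,r\le\T(\Omega_x)+4\big(r|\psi'(x)|+\omega(x)\big)$.
\end{lemma}

\begin{proof}
\textbf{Step (1)}. Choose $(x_\pm,y_\pm)\in\overline\Omega$ and a unit vector $\xi\in\R^m$ such that $s_\pm=\xi\cdot y_\pm$ satisfy $s_+-s_-=r$. Then $S=\xi\cdot Y$ takes values in $[s_-,s_+]$. Let $F$ be its distribution function and $M$ its median. For $t\in(0,1)$ put
\[
L_-(t)=M-F^{-1}(t/2),\qquad L_+(t)=F^{-1}(1-t/2)-M.
\]
Let $S'=F^{-1}(1-F(S))$, which has the same law as $S$. Sample $Y'$ from the uniform law of $\Omega_x$ conditioned on $\xi\cdot Y'=S'$. Then $Y'$ is uniform in $\Omega_x$, so
\begin{equation}\label{eq anti}
\int_0^1(L_-+L_+)^2dt=\E|S-S'|^2\le\T(\Omega_x)^2.
\end{equation}
Define $k(t)=1-t^{1/m}$ and $\gamma(t)=\frac1{m+1}-\frac{t^{1/m}}{m+2}$ on $[0,1]$. One checks that
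\begin{equation}\label{eq gamma}
0<\gamma\le\frac1n,\qquad m(t\gamma)'+\gamma=k,\qquad\int_0^1\gamma=\int_0^1k^2=c_n.
\end{equation}

\textbf{Step (2)}. Let $g(s)=\int_s^M\gamma(2F)$ for $s\le M$, and $g(s)=0$ for $s\ge M$. Then $0\le g(S)\le r/n$ and $|g'|\le1/n$. By Lemma \ref{lem basic}(a), the Lipschitz field
\[
g(\xi\cdot y)\big(y+(x_--x)V-y_-\big)
\]
has non-negative normal component on $\partial\Omega_x$. We average its divergence over $\Omega_x$ and use $|x_--x|\le1$. This gives
\[
0\le\E\big[mg(S)+g'(S)(S-s_-)\big]+\tfrac1n\big(r|\psi'(x)|+\omega(x)\big).
\]
By Fubini's theorem and integration by parts,
\begin{gather*}
2\E g(S)=-\int_0^1t\gamma\,dL_-=\int_0^1(t\gamma)'L_-\,dt,\\
2\E\big[g'(S)(S-s_-)\big]=-\int_0^1\gamma\,(M-s_--L_-)\,dt.
\end{gather*}
With \eqref{eq gamma} we obtain
\[
c_n(M-s_-)\le\int_0^1kL_-\,dt+\tfrac2n\big(r|\psi'(x)|+\omega(x)\big).
\]

\textbf{Step (3)}. Replacing $\xi$ by $-\xi$ gives the same bound for $c_n(s_+-M)$, with $L_+$ in place of $L_-$. We add the two bounds and use the Cauchy--Schwarz inequality, \eqref{eq anti} and \eqref{eq gamma}:
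\[
c_nr\le\sqrt{c_n}\,\T(\Omega_x)+\tfrac4n\big(r|\psi'(x)|+\omega(x)\big).
\]
The lemma follows because $n\sqrt{c_n}\ge1$.
\end{proof}

\begin{lemma}\label{lem volume}
We have $2\sqrt{\frac{m}{m+2}}\,R\le\T(\Omega_x)+r|\psi'(x)|$.
\end{lemma}

\begin{proof}
Let $\nabla\varphi:\Omega_x\to-\Omega_x$ be given by (F4). Then $Y'=-\nabla\varphi(Y)$ is uniform in $\Omega_x$. As in the transport proof of the Brunn--Minkowski inequality, $y\mapsto y+\nabla\varphi(y)$ is injective and has Jacobian at least $2^m$. Hence the density of $Y-Y'$ is at most $(2^m|\Omega_x|)^{-1}$.

Among such densities, the uniform one on a centered ball has the least second moment. So $\T(\Omega_x)^2\ge\frac{4m}{m+2}R_x^2$, where $R_x=h(x)^{1/m}R$. Convexity of $\psi$ gives $1=\int h\le h(x)e^{|\psi'(x)|}$, and therefore $R_x\ge R(1-|\psi'(x)|)$. We conclude by $2R\le r$.
\end{proof}

For the upper bound, define
\[
B_x(s)=\psi(s)-\psi(x)-\psi'(x)(s-x)\ge0.
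\]

\begin{prop}\label{prop caps}
If $r^2\le\|x\|$, then
\[
\T(\Omega_x)\le\Big(2(1-d)+2\int_{\{\|s\|<r^2\}}\big(1-e^{-B_x(s)}\big)ds\Big)^{1/2}+2\omega(x).
\]
\end{prop}

\begin{proof}
\textbf{Step (1)}. For $y\in\Omega_x$, the point $(s,y+(s-x)V(y))$ lies in $\Omega$ exactly when $s$ is in an interval $(a(y),b(y))$, where $0\le a(y)<x<b(y)\le d$. We claim that
\begin{equation}\label{eq cover}
\mathbb P\big(a(Y)<s<b(Y)\big)\ge e^{-B_x(s)},\qquad s\in(0,d).
\end{equation}
Put $t=s-x$ and let $z\in\Omega_s$. By Lemma \ref{lem basic}(a), the function $\frac12|y-z|^2+t\phi(x,y)$ has positive outer normal derivative on $\partial\Omega_x$. Its minimum over $\overline{\Omega_x}$ is thus attained at an interior point $y$. There $y+tV(y)=z$ and $I+t\nabla_yV\ge0$. So $y\mapsto y+tV(y)$ maps the set
\[
\mathcal C=\{y\in\Omega_x:\ a(y)<s<b(y),\ I+t\nabla_yV\ge0\}
\]
onto $\Omega_s$. On $\mathcal C$ we have $0\le\det(I+t\nabla_yV)\le e^{t\Div_yV}=e^{-t\psi'(x)}$. The area formula gives $|\Omega_s|\le e^{-t\psi'(x)}|\mathcal C|$, which proves \eqref{eq cover}.

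\textbf{Step (2)}. Let $Y'$ also be uniform in $\Omega_x$, coupled with $Y$ in any way. Write $a=a(Y)$ and $b=b(Y')$. The points
\[
\big(a,\,Y+(a-x)V(Y)\big),\qquad\big(b,\,Y'+(b-x)V(Y')\big)
\]
lie in $\overline\Omega$. Let $W$ be the difference of their $\R^m$-components. Then $|W|\le r$, and $b-a\le\sqrt{1-|W|^2}\le1-\frac12|W|^2$. Hence $\frac12|W|^2\le(1-d)+a+(d-b)$. Since $\frac12|W|^2\le r^2$, we may truncate:
\[
\tfrac12|W|^2\le(1-d)+\min\{a,r^2\}+\min\{d-b,r^2\}.
\]
By \eqref{eq cover},
\[
\E\min\{a,r^2\}=\int_0^{r^2}\mathbb P(a\ge s)\,ds\le\int_0^{r^2}\big(1-e^{-B_x(s)}\big)ds,
\]
and the other end is treated in the same way. Finally $\|Y-Y'\|_{L^2}\le\|W\|_{L^2}+2\omega(x)$.
\end{proof}

\part{The thin convex domain}

In this part we write $\mu=\mu_1(\Omega)$ and $\ep=\PW(\Omega)$, and we assume
\begin{equation}\label{eq thin}
\mu<2\pi^2,\qquad\ep<\ep_0.
\end{equation}
Here $\ep_0$ is a small universal constant, which is decreased finitely many times. The constants $C$ in this part do not depend on $\ep_0$. Let $X$ be uniform in $\Omega$, and let $\sigma^2$ be the largest eigenvalue of its covariance matrix. We take the $x$-axis along a corresponding unit eigenvector $e_1$. Then $h$ has variance $\sigma^2$, and we denote its mean by $\bar x$.

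\section{The principal axis}\label{sec axis}

\begin{lemma}\label{lem axis}
There is a universal $\sigma_0\in(0,1)$ with $\sigma\ge\sigma_0$. The eigenvalue $\sigma^2$ is simple, and
\[
\ep\le r\le C\ep,\qquad h\le\sigma_0^{-1},\qquad\|\bar x\|\ge\sigma_0^2.
\]
\end{lemma}

\begin{proof}
Let $v$ realize $\PW(\Omega)$. Then $\E|X-\E X|^2\le\sigma^2+\ep^2$, so (F1) and \eqref{eq thin} give $\sigma\ge\sigma_0$. For each unit vector $\xi\perp v$, the variance of $X\cdot\xi$ is at most $\ep^2$. So the second eigenvalue is at most $\ep^2<\sigma^2$. Moreover
\[
\sigma^2|e_1\cdot\xi|=|\mathrm{Cov}(X\cdot e_1,X\cdot\xi)|\le\sigma\ep.
\]
Thus $\mathscr P_{e_1}-\mathscr P_v$ has operator norm at most $\ep/\sigma$, and $\ep\le r\le\ep+\ep/\sigma_0$. The last two bounds follow from (F2) and from $\sigma^2\le\bar x(d-\bar x)$.
\end{proof}

Put $\Theta=\int_0^d\|x\|\,|h'|\,dx$. Since $h$ is unimodal, $\Theta\le\sup h\le C$.

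\begin{lemma}\label{lem speed}
We have $\omega^2\le Cr^2(q+\Theta^2)$ on $(0,d)$.
\end{lemma}

\begin{proof}
Let $\tau(x)=\int_0^x(\bar x-t)h\,dt=\int_x^d(t-\bar x)h\,dt\ge0$. Then $\int\tau=\sigma^2$. For $t\le x\le\bar x$, log-concavity and (F2) give $h(x)\ge\min\{h(t),h(\bar x)\}\ge h(t)/e$. So $\tau(x)\le e\,xh(x)$ for $x\le\bar x$. Likewise $\tau(x)\le e(d-x)h(x)$ for $x\ge\bar x$. Since $\|\bar x\|\ge\sigma_0^2$, we get $\tau\le C\|x\|h$, and hence $\int|\psi'|\tau\le C\Theta$.

Lemma \ref{lem bochner} gives $|p'(x)-p'(s)|\le r|\psi'(x)-\psi'(s)|$. In particular $p'\tau$ is integrable. Because $e_1$ is an eigenvector of the covariance matrix,
\[
\int_0^dp'\tau\,dx=\int_0^d(x-\bar x)\,p\,h\,dx=0.
\]
Therefore
\[
|p'(x)|=\sigma^{-2}\Big|\int_0^d\big(p'(x)-p'(s)\big)\tau(s)\,ds\Big|\le r|\psi'(x)|+Cr\Theta.
\]
Now apply the first inequality of Lemma \ref{lem bochner}.
\end{proof}

\section{The comparison between PDE and ODE}\label{sec comp}

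Define
\begin{equation}\label{eq lambda}
\lambda=\inf\Big\{\int_0^d(w')^2+qw^2:\ w\in H_0^1(0,d),\ \int_0^dw^2=1\Big\},\qquad\delta=\lambda-\pi^2.
\end{equation}
Since $d\le1$ and $q\ge0$, we have $\delta\ge0$.

\begin{prop}\label{prop comp}
We have $\mu-\pi^2\ge(1-Cr^2)\delta-Cr^2\Theta^2$.
\end{prop}

\begin{proof}
\textbf{Step (1)}. Let $u$ be an eigenfunction for $\mu$ with $\fint_\Omega u^2=1$, and put $f=\sqrt h\,\overline{u_x}$. The divergence theorem and the Neumann condition give
\begin{equation}\label{eq flux}
\sqrt hf=-\mu\int_0^xh\bar u=\mu\int_x^dh\bar u.
\end{equation}
For $t\le x\le d/2$ we have $h(t)\le2^mh(x)$, and the same holds at the other end. So $f/\|x\|$ is bounded, and $\psi'f^2\to0$ at both ends. Differentiating \eqref{eq flux} and squaring,
\[
\mu^2h\bar u^2=\big(f'-\tfrac12\psi'f\big)^2=(f')^2+qf^2-\tfrac12(\psi'f^2)'.
\]
We integrate over intervals exhausting $(0,d)$. It follows that $f\in H_0^1(0,d)$ and
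\begin{equation}\label{eq energy}
\int_0^d(f')^2+qf^2=\mu^2U,\qquad U:=\int_0^dh\bar u^2.
\end{equation}

\textbf{Step (2)}. Set $A=\int f^2$, $E=\int\omega^2f^2$ and $H=\fint_\Omega|\nabla_yu|^2$. By Lemma \ref{lem speed} and \eqref{eq energy}, $E$ is finite. From \eqref{eq flux} and Lemma \ref{lem basic}(b),
\begin{equation}\label{eq one}
\mu U=\int_0^d\sqrt hf\,\bar u'=A+\int_0^d\sqrt hf\,\overline{V\cdot\nabla_yu}\le A+\sqrt{EH}.
\end{equation}
The Payne--Weinberger inequality on the slices gives $1-U=\fint_\Omega(u-\bar u)^2\le r^2H/\pi^2$. We may assume $\mu r^2/\pi^2\le\frac12$. Since $H\le\mu$, we then have $U\ge\frac12$, so $f\not\equiv0$. Also
\[
A+H\le\fint_\Omega|\nabla u|^2=\mu\le\mu U+\tfrac12H.
\]
Together with \eqref{eq one}, this gives $\frac12H\le\sqrt{EH}$. Hence $H\le4E$ and $\mu U\le A+2E$.

\textbf{Step (3)}. By \eqref{eq energy}, Step (2) and Lemma \ref{lem speed}, there is $\theta=Cr^2<1$ with
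\[
\int_0^d(f')^2+(1-\theta)qf^2\le(\mu+\theta\,\Theta^2)A.
\]
By \eqref{eq lambda} and Wirtinger's inequality, the left side is at least $\big((1-\theta)\lambda+\theta\pi^2\big)A$. Divide by $A$.
\end{proof}

\section{The sharp estimate of the ODE}\label{sec ode}

Fix the universal constant $\kappa=\min\{\frac1{40},\frac{\sigma_0^2}4\}$, and let $J=[\kappa,d-\kappa]$. We may assume $r^2<\kappa$. By Lemma \ref{lem axis},
\begin{equation}\label{eq bulk}
\bar x\in J,\qquad\int_Jh\ge\tfrac12.
\end{equation}
In Lemma \ref{lem w} and Proposition \ref{prop ode} we also assume
\begin{equation}\label{eq small}
\mu\le\pi^2(1+r^2).
\end{equation}
Then Proposition \ref{prop comp} and $\Theta\le C$ give $\delta\le Cr^2$. In particular $\lambda\le4\pi^2$.

The infimum \eqref{eq lambda} is attained at some $w\ge0$, by weak compactness and Fatou's lemma. On $(0,d)$ this function is smooth and positive, and it solves $-w''+qw=\lambda w$.

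\begin{lemma}\label{lem w}
We have $\int qw^2\le\delta$, and $w\ge C^{-1}$ on $J$. On each component of $(0,d)\setminus J$, $w$ is a non-decreasing function of $\|x\|$, and $w^2\le250\|x\|^2$.
\end{lemma}

\begin{proof}
The first bound follows from $\int(w')^2\ge\pi^2$. Write $w=\sum_{j\ge1}\alpha_j\sqrt{2/d}\,\sin(j\pi x/d)$, where $\alpha_1>0$. From $\int(w')^2\le\pi^2+\delta$ we get $\sum(j^2-1)\alpha_j^2\le\delta$. Thus $\alpha_1\ge1-\delta$ and $\sum_{j\ge2}|\alpha_j|\le C\sqrt\delta$. For small $\ep_0$ this gives the lower bound on $J$.

On $(0,\frac12)$ let $v=w/\sin(2\pi x)$. Since $w''+4\pi^2w\ge0$, the function $v'\sin^2(2\pi x)$ is non-decreasing. Suppose it is negative somewhere. Then $v'\le-c/x^2$ near $0$ for some $c>0$, which contradicts $w(0)=0$. So $v$ is non-decreasing. Hence on $[0,\frac14]$, $w$ is non-decreasing and $w(x)\le2\pi x\,w(\frac14)$. Finally $\sup w^2\le\int|ww'|\le2\pi$, and $8\pi^3<250$. The other end is symmetric.
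\end{proof}

Put $\beta=\int_Jq$. By Lemma \ref{lem w}, $\beta\le C\delta\le1$. Since $\int_J\psi''\le2\beta$ and $\int_J(\psi')^2\le4\beta$, we have
\begin{equation}\label{eq slope}
\sup_J|\psi'|\le C\sqrt\beta.
\end{equation}
Let $B=B_\kappa$ on $(0,\kappa)$, $B=0$ on $J$, and $B=B_{d-\kappa}$ on $(d-\kappa,d)$. This function is non-negative, convex and $C^1$. We put $\rho=e^{-B}$ and
\[
\Lambda_0=\int_{\{\|x\|<r^2\}}(1-\rho),\qquad\Lambda_1=\int_{\{\|x\|\ge r^2\}}(1-\rho).
\]

\begin{prop}\label{prop ode}
We have
\begin{gather}
2\pi^2(1-d+\Lambda_0)+C^{-1}(\Lambda_1+\beta)\le(1+Cr^2)\delta,\label{eq ode}\\
\Theta\le C(\sqrt\beta+\delta),\qquad\delta\le(1+Cr^2)(\mu-\pi^2).\label{eq theta}
\end{gather}
\end{prop}

\begin{proof}
\textbf{Step (1)}. The variable $t=\int_0^x\rho$ ranges over an interval of length $\ell=d-\Lambda_0-\Lambda_1$. Wirtinger's inequality in this variable, applied to $\sqrt\rho\,w$, gives
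\[
\frac{\pi^2}{\ell^2}\int_0^d\rho^2w^2\le\int_0^d\big(w'-\tfrac12B'w\big)^2=\int_0^d(w')^2+q_Bw^2,
\]
where $q_B=\frac14(B')^2+\frac12B''$. There is no boundary term, since $\|x\|B'$ and $w/\|x\|$ are bounded. Consequently
\begin{equation}\label{eq split}
\lambda\ge\frac{\pi^2}{\ell^2}\int_0^d\rho^2w^2+\int_0^d(q-q_B)w^2.
\end{equation}

\textbf{Step (2)}. By Lemma \ref{lem w},
\[
\int_0^d\rho^2w^2\ge1-2\int_0^d(1-\rho)w^2\ge1-z,\qquad z:=500(r^4\Lambda_0+\kappa^2\Lambda_1)\le1.
\]
We use $\ell^{-2}\ge1+2(1-\ell)$ and $1500\kappa^2\le1$ to get
\[
\frac1{\ell^2}\int_0^d\rho^2w^2\ge1+2(1-\ell)-3z\ge1+2(1-d)+(2-1500r^4)\Lambda_0+\Lambda_1.
\]

On $J$ we have $q_B=0$. On $(0,\kappa)$ we have $\psi'=\psi'(\kappa)+B'$, so $q-q_B\ge-C\sqrt\beta\,|B'|$ by \eqref{eq slope}. There $|B'(x)|=\int_x^\kappa\psi''$ and $w$ is non-decreasing. Hence
\[
\int_0^\kappa|B'|w^2=\int_0^\kappa\psi''(s)\int_0^sw^2\,dx\,ds\le\int_0^\kappa\psi''w^2\le2\delta.
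\]
The same holds at the other end. Therefore
\[
\int_0^d(q-q_B)w^2\ge C^{-1}\beta-C\sqrt\beta\,\delta.
\]
By Young's inequality the right side is at least $C^{-1}\beta-C\delta^2$, with a larger $C$.

We insert both bounds in \eqref{eq split} and use $\delta^2\le Cr^2\delta$. This first gives $\Lambda_0\le C\delta$. So $r^4\Lambda_0\le Cr^2\delta$, and \eqref{eq ode} follows.

\textbf{Step (3)}. On $J$ we have $|h'|=h|\psi'|\le C\sqrt\beta$. On $(0,\kappa)$ we have $h=h(\kappa)e^{-\psi'(\kappa)(x-\kappa)}\rho$, so $|h'|\le C\sqrt\beta+C\rho'$. Also $\int_0^\kappa x\rho'=\int_0^\kappa(1-\rho)$. The other end is symmetric. With \eqref{eq ode} we obtain
\[
\Theta\le C(\sqrt\beta+\Lambda_0+\Lambda_1)\le C(\sqrt\beta+\delta).
\]
In particular $\Theta^2\le C\delta$. Proposition \ref{prop comp} now gives the second bound in \eqref{eq theta}.
\end{proof}

\begin{prop}\label{prop thin}
Assume only \eqref{eq thin}, and put
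\[
\mathcal M=\max\Big\{\sqrt{c_n}\,r,\ \ 2\sqrt{\tfrac m{m+2}}\,R,\ \ \sup_{x\in J}\T(\Omega_x),\ \ \sup_{x\in J}|p(x)-p(\bar x)|\Big\}.
\]
Then $\pi^2\mathcal M^2\le(1+C\ep^2)(\mu-\pi^2)$.
\end{prop}

\begin{proof}
\textbf{Step (1)}. Since $\mathcal M\le r$, we may assume \eqref{eq small}. Let
\[
G=\sqrt{2(1-d+\Lambda_0)},\qquad\mathcal E=r(\sqrt\beta+\delta).
\]
By Lemma \ref{lem speed} and \eqref{eq theta}, $\int_J\omega^2\le C\mathcal E^2$. With \eqref{eq slope}, we can choose $x_0\in J$ such that $\omega(x_0)+r|\psi'(x_0)|\le C\mathcal E$.

The function $B_{x_0}-B$ vanishes at $x_0$, together with its derivative. Its second derivative is $\psi''\mathbf 1_J$. So $0\le B_{x_0}-B\le2\beta$, and $1-e^{-B_{x_0}}\le1-\rho+2\beta$. Proposition \ref{prop caps} yields
\[
\T(\Omega_{x_0})\le\sqrt{G^2+8r^2\beta}+C\mathcal E\le G+C\mathcal E.
\]
We apply Lemmas \ref{lem width} and \ref{lem volume} at $x_0$, and Lemma \ref{lem basic}(c) on $J$. They give $\mathcal M\le G+C\mathcal E$.

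\textbf{Step (2)}. By \eqref{eq ode} there is a universal $\eta>0$ with $\pi^2(G^2+\eta\beta)\le(1+Cr^2)\delta$. The Cauchy--Schwarz inequality and $\delta\le Cr^2$ give
\begin{align*}
\pi^2\mathcal M^2&\le\pi^2\big(G+Cr\sqrt\beta+Cr\delta\big)^2\\
&\le\pi^2(1+Cr^2)(G^2+\eta\beta+\delta^2)\le(1+Cr^2)\delta.
\end{align*}
We conclude by \eqref{eq theta} and $r\le C\ep$.
\end{proof}

\part{The arbitrary convex domain}

From now on $\ep_0$ is fixed, and $\Omega$ need not be smooth.

\section{The proof of the lower bounds}\label{sec proof}

The next lemma is the bisection argument of \cite{PW}.

\begin{lemma}\label{lem cut}
For every convex domain $\Omega$ there are convex domains $\Omega=\Omega^0\supseteq\Omega^1\supseteq\cdots$ with $|\Omega^{j+1}|=\frac12|\Omega^j|$, $\mu_1(\Omega^{j+1})\le\mu_1(\Omega^j)$ and $\PW(\Omega^j)\to0$.
\end{lemma}

\begin{proof}
Let $u$ be an eigenfunction for $\mu_1(\Omega^j)$, and let $\Pi$ be a coordinate $2$-plane. For each unit vector $v\in\Pi$, exactly one half-space with outer normal $v$ contains half of the volume of $\Omega^j$. The integral of $u$ over this half is continuous and odd in $v$, so it vanishes for some $v$. Then $u$ has mean zero on both halves. On one of them its Rayleigh quotient is at most $\mu_1(\Omega^j)$, and we call this half $\Omega^{j+1}$.

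If we keep using the same $\Pi$, the cuts remove only whole fibres over $\Pi$. The volumes tend to zero and the fibres have positive measure, so the areas of the projections to $\Pi$ tend to zero. We visit every coordinate plane infinitely often, and stay long enough each time to make these areas tend to zero for all planes. Then the compact convex set $\bigcap\overline{\Omega^j}$ contains no non-degenerate triangle. It is a segment or a point, and it is the Hausdorff limit of $\overline{\Omega^j}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq main} and of Theorem \ref{section}]
\textbf{Step (1)}. Write $\mu=\mu_1(\Omega)$. The numbers $\ep$, $\T(K)$ and $2R$ are at most $1$, so both claims are trivial if $\mu\ge2\pi^2$. Assume $\mu<2\pi^2$.

Suppose $\ep<\ep_0$. For smooth $\Omega$, both claims follow from Proposition \ref{prop thin}, because $r\ge\ep$, $K=\Omega_{\bar x}$ and $\bar x\in J$. In general we approximate $\Omega$ by smooth convex domains of diameter $1$, and use (F3). The largest eigenvalue of the covariance matrix of $\Omega$ is simple, since the proof of Lemma \ref{lem axis} needs no smoothness. So the principal axes, the central sections and their transport diameters converge.

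Suppose now $\ep\ge\ep_0$. If $C_0\ge\ep_0^{-2}$, Theorem \ref{section} follows from $\mu\ge\pi^2$. Since $\ep^2/(1+C_0\ep^2)\le1/C_0$, inequality \eqref{eq main} will follow for large $C_0$ once we show
\begin{equation}\label{eq fat}
\mu-\pi^2\ge C^{-1}n^{-2}.
\end{equation}

\textbf{Step (2)}. In Lemma \ref{lem cut}, let $j\ge1$ be the first index with $\PW(\Omega^j)\le\ep_0/2$. Given $\eta>0$, choose a smooth convex domain $Q\subseteq\Omega^j$ with
\[
|Q|\ge\tfrac12|\Omega^j|,\qquad\mu_1(Q)<\min\{\mu+\eta,2\pi^2\}.
\]
By the Payne--Weinberger inequality, $1/\sqrt2\le\diam(Q)\le1$. So $Q/\diam(Q)$ satisfies \eqref{eq thin}.

In this rescaled domain, let $x\in J$ and let $Y,Y'$ be independent and uniform in the slice at $x$. Then
\[
\E|Y-p(\bar x)|^2=\tfrac12\E|Y-Y'|^2+|p(x)-p(\bar x)|^2\le\tfrac32\mathcal M^2.
\]
We apply Proposition \ref{prop thin} and \eqref{eq bulk}, and scale back. This gives a line $\mathcal L$ and a set $Q'\subseteq Q$ with
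\begin{equation}\label{eq line}
|Q'|\ge\tfrac12|Q|\ge\tfrac18|\Omega^{j-1}|,\qquad\fint_{Q'}\mathrm{dist}(X,\mathcal L)^2\,dX\le C(\mu+\eta-\pi^2).
\end{equation}

\textbf{Step (3)}. Since $\PW(\Omega^{j-1})>\ep_0/2$, there is a unit vector $\xi\perp\mathcal L$ such that $X\cdot\xi$ has oscillation greater than $\ep_0/2$ on $\Omega^{j-1}$. Take any section of $\Omega^{j-1}$ orthogonal to $\xi$, and join it to two points where $X\cdot\xi$ is extremal. The resulting double cone shows that the section has area at most $2n|\Omega^{j-1}|/\ep_0$.

So for $X$ uniform in $Q'$, the density of $X\cdot\xi$ is at most $16n/\ep_0$. Its variance is therefore at least $\frac1{12}(\frac{\ep_0}{16n})^2$. This variance is at most the average in \eqref{eq line}. Letting $\eta\to0$ proves \eqref{eq fat}.
\end{proof}

\section{The examples and the optimal planar domain}\label{sec ex}

\begin{proof}[Proof of \eqref{eq upper}]
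Let $K=-K\subseteq\R^m$ be a convex domain of diameter $\ep\le\frac12$, and set
\[
\Omega=\{(x,y):\ x^2+|y|^2<\tfrac14,\ y\in K\}.
\]
This domain has diameter $1$, and $\PW(\Omega)\le\ep$. It contains a two-dimensional disk of diameter $\ep$ centered at $0$, and every hyperplane through $0$ contains a diameter of this disk. So $\Width(\Omega)=\PW(\Omega)=\ep$.

Let $Y$ be uniform in $K$, and put $L=\sqrt{1-4|Y|^2}$. The function $\sin\pi x$ has mean zero on $\Omega$. Hence
\[
\mu_1(\Omega)\le\pi^2\,\frac{\E[L+\pi^{-1}\sin\pi L]}{\E[L-\pi^{-1}\sin\pi L]}\le\pi^2\big(1+4\E|Y|^2\big)+C\ep^4.
\]
The coupling $Y'=-Y$ and the triangle inequality give $\T(K)^2=4\E|Y|^2$. When $K$ is a ball, this number equals $\frac{4m}{m+2}R^2+O(\ep^4)$. This proves the sharpness stated after Theorem \ref{section}.

Now take the double cone $K=\{(y_1,y'):|y_1|+|y'|/\ep<\ep/2\}$, which is an interval if $m=1$. Then $2|Y_1|/\ep$ has density $m(1-t)^{m-1}$ on $(0,1)$, and $|y'|\le\ep^2/2$ on $K$. So $4\E|Y|^2\le c_n\ep^2+\ep^4$.
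\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
\textbf{Step (1)}. We taper the previous example. For small $s>0$ and $|t|\le1$, let $L(t)=\sqrt{1-s^2t^2}$ and
\[
P_\pm(t)=\Big(-\frac{s^2}2,0\Big)+\frac{1\pm s^2}2\big(\pm L(t),st\big).
\]
These are two concentric circular arcs whose radii add up to $1$. Let $\Omega$ be the interior of their convex hull. It has diameter $1$, attained by the points $P_\pm(0)$.

The vertical extent of $\Omega$ is $s(1+s^2)$. Its closure contains the trapezoid whose vertices are the four endpoints of the arcs. The minimal width of a polygon is attained normal to an edge. For this trapezoid it equals $s(1+s^2)\cos\vartheta$, where $\tan\vartheta=s^3/L(1)$. So $\ep=\Width(\Omega)$ satisfies
\begin{equation}\label{eq eps}
\ep^2=s^2+2s^4+O(s^6).
\end{equation}

\textbf{Step (2)}. The segments $[P_-(t),P_+(t)]$ sweep out $\Omega$. This gives the parametrization
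\[
x=zL-\frac{s^2}2(1-L),\qquad y=\frac{st}2(1+2s^2z),\qquad|z|<\frac12,\ |t|<1.
\]
Here $x=zL-\frac14s^4t^2+O(s^6)$, and the Jacobian is $\frac s2\big[L+2s^2z(L+s^2t^2)+O(s^6)\big]$. Terms that are odd in $z$ integrate to zero. So for smooth even $f$,
\begin{equation}\label{eq even}
\frac1s\int_\Omega f(x)=\frac12\int_{-1}^1\int_{-L/2}^{L/2}f(x)\,dx\,dt+O(s^6\|f\|_{C^2}).
\end{equation}

Let $\ell=\frac12\int_{-1}^1L=1-\frac{s^2}6-\frac{s^4}{40}+O(s^6)$ and $k=\pi/\ell$. The function $\ell-L$ has mean zero and is $O(s^2)$. Hence $\int_{-1}^1\sin(kL)\,dt=\int_{-1}^1\sin(k(\ell-L))\,dt=O(s^6)$. Applying \eqref{eq even} to $1$ and to $\cos2kx$, we get
\[
\frac1s\int_\Omega\cos^2kx=\frac\ell2+O(s^6),\qquad\frac1s\int_\Omega\sin^2kx=\frac\ell2+O(s^6).
\]
The parametrization also gives
\[
\frac1s\int_\Omega\sin kx=2s^2\int_{-1/2}^{1/2}z\sin\pi z\,dz+O(s^4)=\frac{4s^2}{\pi^2}+O(s^4).
\]

We test with $\sin kx$ minus its mean. Using $\ell^{-2}=1+\frac{s^2}3+\frac{2s^4}{15}+O(s^6)$ and \eqref{eq eps}, we obtain
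\[
\mu_1(\Omega)\le\frac{\pi^2}{\ell^2}\Big(1+\frac{32s^4}{\pi^4}\Big)+O(s^6)
=\pi^2+\frac{\pi^2}3\ep^2-\Big(\frac{8\pi^2}{15}-\frac{32}{\pi^2}\Big)\ep^4+O(\ep^6).
\]
Since $\frac{8\pi^2}{15}-\frac{32}{\pi^2}>2.02$, the first claim follows. In particular $c_*<\pi^2/3$.

\textbf{Step (3)}. By \eqref{eq main}, the quotient defining $c_*$ is at least $\frac{\pi^2}{3(1+C_0\ep^2)}$. Thus $c_*>0$. Since $c_*<\pi^2/3$, the widths in a minimizing sequence stay away from zero. By Blaschke's selection theorem, after translations a subsequence converges to a convex set of diameter $1$ and positive width. By (F3), its interior attains $c_*$.
\end{proof}

\end{document}
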